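# Optimal oracle inequalities for resampling penalization with arbitrary linear models and weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlot (2009) proved that resampling penalties are asymptotically optimal in heteroscedastic regression, for histogram models and five resampling schemes. He conjectured that the restriction to histograms is technical. We prove this for least-squares regression: a pathwise oracle inequality with leading constant close to one holds for arbitrary linear models and arbitrary exchangeable weights. It requires no lower bound on the noise level and no decay rate for the bias. The range of admissible models and the remainder term are optimal up to constants among all selection rules, and the second-order term in the leading constant is attained by the bootstrap. For histograms with leave-one-out weights, boundedness of the data is the only assumption needed.

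## 1. Introduction

A penalization procedure selects the model minimizing the empirical risk plus an estimate of its optimism. When the noise is heteroscedastic, the optimism is not a function of the dimension, and resampling is a natural way to estimate it. Arlot [1] introduced Resampling Penalization (RP) for this purpose.

The main result of [1], Theorem 1, compares the loss of the selected estimator with the smallest loss in the collection, with leading constant $1+\varepsilon_n$. It assumes:

- histogram models on lower regular partitions, one of them of dimension about $\sqrt n$;
- one of five classical weight distributions;
- bounded data and a noise level bounded away from zero;
- polynomial upper and lower bounds on the bias.

The sequence $\varepsilon_n$ is $(\ln n)^{-1/5}$, or an unspecified power of $n$.

Later work enlarged the class of models for related procedures. Saumard [16] treated the slope heuristics and hold-out penalties for piecewise polynomials. The closest result to ours is by Navarro and Saumard [14], who treated the $V$-fold penalties of [2] for models with a strongly localized basis. General linear models were handled in least-squares *density* estimation [3, 12], where the estimator is linear in the empirical measure. For leave-one-out cross-validation in regression, asymptotic optimality is due to Li [13], Andrews [4] and Hansen [9]. We know of no extension of [1, Theorem 1] to general linear models or general exchangeable weights in regression.

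This paper gives such an extension and shows that it is sharp. A model enters Theorem 1 only through its dimension, its maximal leverage $\Psi_m$, and the sup-norm of its approximation error. The weights enter only through a ratio of moments. Theorem 2 allows models of any dimension and contains [1, Theorem 1], with an explicit $\varepsilon_n$. Theorem 3 removes every condition on the partitions for leave-one-out weights. Theorem 4 gives lower bounds matching Theorem 1.

The procedure is defined in Section 2 and the main results are stated in Section 3. Section 4 compares the weights, Section 5 discusses the method and its limits, and Section 6 contains the proofs.

## 2. The Resampling Penalization procedure

### 2.1. Framework

We observe $n\ge4$ independent copies $(X_i,Y_i)$ of $(X,Y)\sim P$, with $\mathbb EY^2<\infty$. Write
$$Y=s(X)+\varepsilon,\qquad \mathbb E[\varepsilon\mid X]=0,\qquad \mathbb E[\varepsilon^2\mid X]=\sigma^2(X).$$
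The contrast is $\gamma(t,(x,y))=(y-t(x))^2$, the empirical measure is $P_n$, and $\ell(s,t)=\|t-s\|^2$, where $\|\cdot\|$ is the norm of $L^2(P^X)$.

Each model $S_m$, $m\in\mathcal M_n$, is a vector space of functions of dimension $D_m\geq1$ on which $\|\cdot\|$ is a norm. Let $s_m$ be the projection of $s$ on $S_m$, and let $\hat s_m$ minimize $P_n\gamma$ over $S_m$. Put
$$\ell_m=\ell(s,\hat s_m),\qquad \ell^\star=\min_{m\in\mathcal M_n}\ell_m,$$
with $\ell_m=+\infty$ if $\hat s_m$ is not unique. Define
$$\Psi_m=\sup_{t\in S_m\setminus\{0\}}\frac{\|t\|_\infty^2}{\|t\|^2},\qquad \rho_m=\frac{\Psi_m}{n}.$$
For histograms, $1/\Psi_m$ is the smallest cell probability. For localized bases, such as those of [14], $\Psi_m=O(D_m)$.

Let $h_i$ be the diagonal entries of the hat matrix of $S_m$, and let $\hat r_i=Y_i-\hat s_m(X_i)$. Set
$$\hat h_m=\max_i h_i,\qquad T_m=\sum_i h_i\hat r_i^{\,2}.$$
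The letter $L$ denotes a positive absolute constant that may change from one occurrence to the next.

### 2.2. Resampling weights

Let $W\in[0,\infty)^n$ be exchangeable and independent of the data, with $\mathbb EW_1=1$. Assume that its coordinates are not almost surely all equal. Put $P_n^W=n^{-1}\sum_iW_i\delta_{(X_i,Y_i)}$ and $\bar W=n^{-1}\sum_iW_i$. Let $w_i=W_i/\bar W-1$, with $w=0$ if $\bar W=0$. Define
$$\mu_k=\mathbb E\big[(1+\bar W)|w_1|^k\big],\qquad C_W=\frac2{\mu_2},\qquad \kappa_W=1+\sqrt{\mu_4/\mu_2}.$$
These quantities are always finite, since $|w_1|\le n$.

### 2.3. Resampling Penalization

As in [1], degenerate resamples need a convention. Diagonalize the form $t\mapsto P_n^Wt^2$ on $S_m$ with respect to $t\mapsto P_nt^2$. Let $S_m^W$ be the span of the eigenvectors with eigenvalue at least $\bar W/4$. Let $\hat s_m^W$ minimize $P_n^W\gamma$ over $\hat s_m+S_m^W$, with $\hat s_m^W=\hat s_m$ if $\bar W=0$. When no eigenvalue is cut off, this is the usual resampled estimator.

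**Procedure 1.**

1. For each $m$ such that $\hat s_m$ is unique, compute
$$\operatorname{pen}(m)=C_W\,\mathbb E_W\big[(P_n-P_n^W)\gamma(\hat s_m^W)\big].\tag{1}$$
2. Retain those $m$ for which $\hat h_m\le 1/12$ and $n\operatorname{pen}(m)\ge\frac32T_m$.
3. Select a retained $\hat m$ minimizing $P_n\gamma(\hat s_m)+\operatorname{pen}(m)$, or any model if none is retained.

Step 2 matters only for the large models of Theorem 2.

Some cut-off is unavoidable. Let $Y\equiv1$, and let $S_m$ be spanned by a function equal to $1$ or $\eta$, each with probability $1/2$. Then $\Psi_m\le2$. However, a bootstrap resample that sees only the value $\eta$ predicts $1/\eta$ at the other points, so the uncut penalty diverges as $\eta\to0$.

We call **Procedure H** the original histogram procedure [1, Procedure 1], with its tabulated constant and any of its five classical weights (Efr, Rad, Poi, Rho, Loo). It retains the models whose cells all contain at least three points. It treats degenerate resamples by conditioning cell by cell.

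## 3. Main results

We use the following assumption.

**(AB)** For every $m$, $\|s-s_m\|_\infty\le B$. Moreover, either $|\varepsilon|\le B$ a.s., or there is a constant $c$ with $c^2\sigma(X)\le B$ and $\mathbb E[|\varepsilon|^q\mid X]^{1/q}\le c\,\sigma(X)\sqrt q$ for all $q\ge2$.

If $|Y|\le A$, this holds with $B=2A\vee\max_m\|s-s_m\|_\infty$. For histograms this gives $B=2A$.

### 3.1. Oracle inequality

**Theorem 1.** *There is an absolute constant $L_0$ with the following property. Assume (AB), let $x\ge1$, and put $\rho=\max_m\rho_m$. Suppose that*
$$8\Psi_m(x+\ln D_m)\le n\quad\text{for all } m\in\mathcal M_n,\qquad L_0\kappa_W\rho\le1.\tag{2}$$
*Then, with probability at least $1-L\operatorname{Card}(\mathcal M_n)e^{-x}$, Procedure 1 satisfies*
$$\ell_{\hat m}\le\ell^\star+L\left(\kappa_W\rho\,\ell^\star+B\sqrt{\frac{\ell^\star x}{n}}+\frac{B^2x}{n}\right).\tag{3}$$
*For histograms, the same holds for Procedure H, with $\kappa_W$ replaced by $1$.*

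Theorem 1 is proved in Section 6.4. Inequality (3) implies that, for all $\delta\in(0,1]$,
$$\ell_{\hat m}\le(1+L\kappa_W\rho+\delta)\,\ell^\star+\frac{LB^2x}{\delta n}.\tag{4}$$
For example, take a collection of polynomial size with $\Psi_m\le cn/\ln n$ for a small enough $c$, with $B$ bounded and $\kappa_W=o(\ln n)$. Then RP is asymptotically optimal as soon as $n\ell^\star/\ln n\to\infty$.

### 3.2. Collections containing large models

In [1], dimensions are not bounded a priori. This is also possible here, under the following analogues of three of its assumptions.

- **(P1)** $\operatorname{Card}(\mathcal M_n)\le c_{\mathcal M}n^{\alpha_{\mathcal M}}$.
- **(An)** $\sigma(X)\ge\sigma_{\min}>0$ a.s.
- **(Ar)** $\Psi_m\le c_rD_m$ for every $m$.

**Theorem 2.** *Assume (AB), (P1), (An), (Ar) and $\kappa_W\le\kappa$. There is a constant $K$, depending only on the constants in these assumptions, such that the following holds with probability at least $1-Kn^{-2}$. If $\ell^\star\le1/(K\ln n)$, then Procedure 1 satisfies*
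$$\ell_{\hat m}\le\ell^\star+K\left((\ell^\star)^2+\sqrt{\frac{\ell^\star\ln n}{n}}+\frac{\ln n}{n}\right).\tag{5}$$
*Assume in addition that $C^-D_m^{-\beta_1}\le\ell(s,s_m)\le C^+D_m^{-\beta_2}$ for all $m$, and that some $D_{m_0}\in[\sqrt n,c_{\rm rich}\sqrt n]$. Let $K$ also depend on these positive constants. Then, with probability at least $1-Kn^{-2}$,*
$$\ell_{\hat m}\le(1+\varepsilon_n)\ell^\star,\qquad \varepsilon_n=K\Big(n^{-(\beta_2\wedge1)/2}+\sqrt{\ln n}\;n^{-1/(2+2\beta_1)}\Big).\tag{6}$$
*For histograms, the same holds for Procedure H.*

Theorem 2 is proved in Section 6.5. The hypotheses of [1, Theorem 1] imply those of (6). The version in expectation stated there follows by integration, because regressogram losses are at most $4A^2$.

### 3.3. Histograms on arbitrary partitions

In this subsection, regressograms are set to $0$ on empty cells, and cells of probability zero are allowed. Let $\hat s_m^{(-i)}$ be the regressogram computed without observation $i$. The leave-one-out criterion is
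$$\operatorname{LOO}(m)=\frac1n\sum_i\big(Y_i-\hat s_m^{(-i)}(X_i)\big)^2 .$$
RP with leave-one-out weights uses (1) with $\hat s_m^W=\hat s_m^{(-i)}$ and $C_W=n-1$.

**Theorem 3.** *Assume only that $|Y|\le A$ and that each model is the histogram model of a finite measurable partition. Let $\hat m$ minimize, over all of $\mathcal M_n$, either $\operatorname{LOO}$ or the RP criterion with leave-one-out weights. For every $x\ge1$, with probability at least $1-L\operatorname{Card}(\mathcal M_n)n^{3/2}e^{-x}$,*
$$\ell_{\hat m}\le\ell^\star+L\left(Ax\sqrt{\frac{\ell^\star}{n}}+\frac{A^2x^2}{n}\right).$$

Theorem 3 is proved in Section 6.6. Distribution-free bounds *in expectation* for cross-validated partitioning estimates appear in [8, Chapter 8].

### 3.4. Discussion on the assumptions

A *selection rule* is any data-dependent, possibly randomized, choice of $\hat m$.

**Theorem 4.**

*(i) Let $\Psi\ge2$ and $K>0$. There are two models and two distributions, satisfying (AB) with $B=1$ and $\Psi_m\le\Psi$, such that every selection rule has, under one of the distributions,*
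$$\mathbb P(\ell_{\hat m}\ge K\ell^\star+1)\ge\tfrac12e^{-2n/\Psi}.$$

*(ii) Let $\delta\in(0,1]$, $B\ge1$, $x\ge1$ and $n\ge LB^2x/\delta^3$. There are two models and two distributions, satisfying (AB), $|Y|\le1$ and $\Psi_m\le2B^2$, such that every selection rule has, under one of the distributions,*
$$\mathbb P\Big(\ell_{\hat m}\ge(1+\delta)\ell^\star+\frac{B^2x}{8\delta n}\Big)\ge\frac{e^{-x}}8 .$$

*(iii) Let $D=D_n$ be even, with $n^{2/3}\ll D\ll n/\ln n$, and put $\rho=D/n$. There are distributions with $|Y|\le2$ and $\sigma\equiv1$, and two regular histogram models of dimensions $1$ and $D$, with the following property. With bootstrap weights, Procedures 1 and H both satisfy $\ell_{\hat m}\ge(1+\rho/3)\ell^\star$ with probability tending to one. Moreover, $\ell^\star/\rho\to1$ in probability.*

Theorem 4 is proved in Section 6.7. It has three consequences.

- For $x\ge\ln n$, the first condition in (2) amounts to $\Psi_m\lesssim n/x$. By (i), no rule has an oracle inequality with a small remainder beyond this range, whatever the leading constant.
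- By (ii), the remainder in (4) is optimal in $B$, $x$, $\delta$ and $n$. In particular, $B$ cannot be replaced by $\|Y\|_\infty$.
- By (iii), the term $\rho\ell^\star$ in (3) is necessary for RP, since the other two terms are negligible in that example.

### 3.5. Probabilistic tools

The first tool holds for every data set and involves no logarithm.

**Proposition 1.** *If $\hat s_m$ is unique, the penalty (1) satisfies*
$$|n\operatorname{pen}(m)-2T_m|\le L\big(\kappa_W\hat h_m+\kappa_W^2\hat h_m^2\big)T_m .$$
*For a model retained by Procedure H, the penalty of that procedure satisfies*
$$|n\operatorname{pen}(m)-2T_m|\le L\hat h_mT_m,\qquad n\operatorname{pen}(m)\ge\frac54\sum_i\frac{h_i\hat r_i^{\,2}}{1-h_i}.$$

**Proposition 2.** *Assume (AB), $x\ge1$ and $8\rho_m(x+\ln D_m)\le1$. Put $v=\sum_ih_i\sigma^2(X_i)$ and $R=n\ell(s,s_m)+v$. With probability at least $1-Le^{-x}$, the estimator $\hat s_m$ is unique, $\hat h_m\le2\rho_m$, and each of*
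$$|n\ell_m-R|,\qquad \big|nP_n\big(\gamma(\hat s_m)-\gamma(s)\big)-(R-2v)\big|,\qquad |T_m-v|$$
*is at most $L(\rho_mR+B\sqrt{Rx}+B^2x)$.*

These propositions are proved in Sections 6.2 and 6.3.

## 4. Comparison of the weights

If $\bar W\equiv1$, then $C_W=1/\operatorname{var}(W_1)$. For the $M$ out of $n$ bootstrap, binomial moments give $\kappa_W\le L(1+n/M)$. For subsamples of size $q$, we have $|w_i|\le n/q$, so $\kappa_W\le1+n/q$. Conditioning on $\bar W$ reduces Poisson and Rademacher weights to these two cases. Hence $\kappa_W\le L$ for the five classical schemes.

Ordinary leave-one-out cross-validation corresponds to
$$n\operatorname{pen}(m)=\sum_i\big((1-h_i)^{-2}-1\big)\hat r_i^{\,2}.$$
This equals $2T_m(1+O(\hat h_m))$ when $\hat h_m\le1/3$, so the proof of Theorem 1 applies to it unchanged.

$V$-fold weights are not exchangeable, but the method also covers them. This extends the oracle inequality of [14] for $V$-fold penalties to arbitrary linear models. Let $J_1,\dots,J_V$ be blocks of equal size partitioning $\{1,\dots,n\}$, with $V\ge2$. Put $W_i=\frac V{V-1}\mathbf 1_{i\notin J_j}$ with $j$ uniform, so that $C_W=V-1$.

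**Proposition 3.** *Assume (AB), let $x\ge1$, and put $\eta=\max_m\sqrt{\rho_m(x+\ln D_m)}$. There is a constant $L_V$, depending only on $V$, with the following property. If $L_V\eta\le1$, a minimizer of $P_n\gamma(\hat s_m)+\operatorname{pen}(m)$ over $\mathcal M_n$ satisfies the conclusion of Theorem 1, with $L_V$ in place of $L$ and $\eta$ in place of $\kappa_W\rho$.*

Proposition 3 is proved in Section 6.8.

## 5. Discussion

The quantity $2T_m/n$ is Takeuchi's penalty for least squares. In fixed dimension, its asymptotic equivalence with cross-validation is due to Stone [18], and with the bootstrap to Shibata [17]. Proposition 1 is a finite-sample version for all exchangeable weights.

Controlling the Gram matrix through $\Psi_m$ and matrix concentration is standard [6, 10]. Used alone, it gives a relative error $\sqrt{\rho\ln n}$, which does not vanish at the edge of the range (2). Lemma 5 below reduces this error to $\rho$. The proof of Theorem 4(ii) uses the two-point method, in the spirit of the lower bounds for selectors in [11].

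The conjecture in [1] also concerns other contrasts, notably classification, which we do not treat. We do not claim optimality for the dependence on $\kappa_W$, for the factor $x^2$ in Theorem 3, or for the rate in Proposition 3.

## 6. Proofs

### 6.1. Notation and cited inequalities

We write $O(a)$ for a quantity bounded in absolute value by $La$. "W.h.p." means outside an event of probability at most $Le^{-x}$. The Euclidean norm is $|\cdot|$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm.

Fix a model and drop the index $m$. Let $\varphi$ be the vector of functions in an orthonormal basis of $S_m$, so that $|\varphi(X)|^2\le\Psi$ a.s. Put $\varphi_i=\varphi(X_i)$ and $\sigma_i=\sigma(X_i)$, and note that $\sigma_i\le2B$. Define
$$\hat\Sigma=\frac1n\sum_i\varphi_i\varphi_i^\top,\qquad \hat\Gamma=\frac1n\sum_i\sigma_i^2\varphi_i\varphi_i^\top,\qquad \Delta=\hat\Sigma-I .$$

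When $\hat\Sigma$ is invertible, let $U$ be the matrix with rows $u_i^\top$, where $u_i=(n\hat\Sigma)^{-1/2}\varphi_i$. Then $U^\top U=I$, the hat matrix is $H=UU^\top$, and $h_i=|u_i|^2$. Put $Q=I-H$ and $\Lambda=\operatorname{diag}(\sqrt{h_i})$. Let $b=((s-s_m)(X_i))_i$, let $\varepsilon=(\varepsilon_i)_i$, and put $d=n\ell(s,s_m)$. Thus $\hat r=Q(b+\varepsilon)$. Finally, set
$$\operatorname{crit}(m)=P_n\gamma(\hat s_m)+\operatorname{pen}(m)-P_n\gamma(s).$$

Besides the inequalities of Bernstein, Hoeffding and Chernoff, we use the following three results.

**(I1) Matrix Chernoff** [20, Theorem 1.1]. For $t\in[0,1]$,
$$\mathbb P(\lambda_{\min}(\hat\Sigma)\le1-t)\le De^{-t^2/(2\rho)}.$$
For $t\ge0$,
$$\mathbb P(\|\hat\Sigma\|\ge1+t)\le D\big[e^t(1+t)^{-1-t}\big]^{1/\rho}.$$
Hence $\|\hat\Sigma\|\le8\vee\rho(x+\ln D)$ w.h.p. If $8\rho(x+\ln D)\le1$, then $\frac12I\preceq\hat\Sigma\preceq8I$ w.h.p.

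**(I2) Bousquet's inequality** [5]. Let $\zeta_i$ be i.i.d. centered Euclidean vectors with $|\zeta_i|\le a$. Suppose $\sum_i\mathbb E\langle z,\zeta_i\rangle^2\le\omega$ for every unit vector $z$. Then w.h.p.
$$\Big|\sum_i\zeta_i\Big|\le2\Big(\sum_i\mathbb E|\zeta_i|^2\Big)^{1/2}+\sqrt{2\omega x}+2ax .$$

**(I3) Decoupling** [7, Theorem 1]. Let $f_{ij}$ be Banach-valued kernels and let $(X_i')$ be an independent copy of $(X_i)$. Then
$$\mathbb P\Big(\Big\|\sum_{i\ne j}f_{ij}(X_i,X_j)\Big\|\ge t\Big)\le L\,\mathbb P\Big(L\Big\|\sum_{i\ne j}f_{ij}(X_i,X_j')\Big\|\ge t\Big).$$

For a matrix $M$ with $n$ columns, write $q(M)=\sum_j\sigma_j^2|Me_j|^2$.

**Lemma 4.** *Assume (AB) and $x\ge1$. Let the vector $u$ and the matrix $M$ depend only on the design, with $\|M\|\le2$. Conditionally on the design, w.h.p., $|\langle u,\varepsilon\rangle|\le LB|u|\sqrt x$ and*
$$|M(u+\varepsilon)|^2=|Mu|^2+q(M)+O\Big(B\sqrt{(|Mu|^2+q(M))x}+B^2x\Big).$$

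*Proof.* The first bound is Hoeffding's inequality for sub-Gaussian variables. Next, we claim that w.h.p.
$$|M\varepsilon|=\sqrt{q(M)}+O(B\sqrt x).$$

For bounded noise, the function $F=|M\varepsilon|$ is convex and 2-Lipschitz in $\varepsilon$. Talagrand's inequality [19, Theorem 6.6] gives $\mathbb P(|F-\operatorname{med}F|\ge t)\le4e^{-t^2/(64B^2)}$. It follows that $(\mathbb EF^2)^{1/2}=\operatorname{med}F+O(B)$, which proves the claim in this case.

In the other case, apply [15, Theorem 2.1] to $M'=M\operatorname{diag}(\sigma_i)$. That theorem concerns a vector $\xi$ with independent standardized coordinates of sub-Gaussian norm $O(c)$. It states that $|M'\xi|=\|M'\|_F+O(c^2\|M'\|\sqrt x)$ w.h.p.

Now square the claim, and bound $\langle M^\top Mu,\varepsilon\rangle$ by the first inequality. ∎

### 6.2. Proof of Proposition 1

**General weights.** Put $a_i=\hat r_iu_i$ and $A_i=u_iu_i^\top-I/n$. Then
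$$\sum_ia_i=0,\qquad\sum_iA_i=0,\qquad\sum_i|a_i|^2=T.$$
Let $\xi=\sum_iw_ia_i$ and $\Delta_w=\sum_iw_iu_iu_i^\top$. Since $\sum_iw_i=0$, also $\Delta_w=\sum_iw_iA_i$.

If $t-\hat s$ takes the values $u_i^\top\theta$ on the design, then
$$nP_n(\gamma(t)-\gamma(\hat s))=|\theta|^2,\qquad nP_n^W(\gamma(t)-\gamma(\hat s))=\bar W\big(\theta^\top(I+\Delta_w)\theta-2\theta^\top\xi\big).$$
So $\hat s^W$ corresponds to $\theta=g(I+\Delta_w)\xi$, where $g(t)=t^{-1}\mathbf 1_{t\ge1/4}$. Since $\mathbb E_WP_n^W=P_n$,
$$n\operatorname{pen}=C_W\,\mathbb E_W\big[\xi^\top(g^2+\bar Wg)(I+\Delta_w)\,\xi\big].\tag{7}$$
For $t\ge0$ and $k=1,2$, we have $g(t)^k=1-k(t-1)+O((t-1)^2)$. Therefore
$$\xi^\top g^k(I+\Delta_w)\xi=|\xi|^2-k\,\xi^\top\Delta_w\xi+O(|\Delta_w\xi|^2).\tag{8}$$

Condition on the unordered values of $W$, and write $\mathbb E'$ for the conditional expectation. Put $m_k=n^{-1}\sum_i|w_i|^k$. For $k\le4$, the moment $\mathbb E'[w_{i_1}\cdots w_{i_k}]$ depends only on which indices coincide. Möbius inversion over the partitions $\pi$ of $\{1,\dots,k\}$ gives
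$$\mathbb E'[w_{i_1}\cdots w_{i_k}]=\sum_\pi c_\pi\mathbf 1\{l\mapsto i_l\text{ is constant on each block of }\pi\}.$$
Hölder's inequality gives $|c_\pi|\le Lm_k$.

For $k=2$, the one-block coefficient is $\frac n{n-1}m_2$. For $k=4$ and a partition into two pairs,
$$c_\pi=\tfrac14\mathbb E'\big[(w_1-w_2)^2(w_3-w_4)^2\big]\le4\,\mathbb E'[w_1^2w_2^2]\le Lm_2^2\le Lm_3 .$$
The last step uses $m_2^2\le m_1m_3$ and $m_1\le2$. The latter holds because $w_i\ge-1$ and $\sum_iw_i=0$.

In the expansions of $|\xi|^2$, $\xi^\top\Delta_w\xi$ and $|\Delta_w\xi|^2$, every partition with a singleton contributes zero, because $\sum a_i=0$ and $\sum A_i=0$. Since $\hat h\ge1/n$, we have $\|A_i\|\le\hat h$. Moreover, $\sum_iA_i^2=\sum_ih_iu_iu_i^\top-I/n\preceq\hat hI$. The one-block terms thus satisfy
$$\sum_i|a_i^\top A_ia_i|\le\hat hT,\qquad \sum_i|A_ia_i|^2\le\hat h^2T .$$
The three pairings satisfy
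$$\Big|\sum_{i,j}\langle A_ia_j,A_ja_i\rangle\Big|\le\sum_{i,j}|A_ia_j|^2\le\hat hT,\qquad\Big|\sum_iA_ia_i\Big|^2=\big|U^\top(h_i\hat r_i)_i\big|^2\le\hat hT .$$
Hence the conditional expectation of (8) is
$$\tfrac n{n-1}m_2T+O(m_3\hat h+m_4\hat h^2)T.$$
Insert this in (7). The first assertion follows from $\mathbb E[(1+\bar W)m_k]=\mu_k$, $\mu_3\le\sqrt{\mu_2\mu_4}$ and $1/n\le\hat h$.

**Procedure H.** Consider a cell with $N\ge3$ points, unbiased sample variance $\hat\sigma^2$, and mean weight $\hat W$. It contributes $(1-1/N)\hat\sigma^2$ to $T$, and $\hat\sigma^2$ to $\sum_ih_i\hat r_i^2/(1-h_i)$. By [1, Lemma 16], it contributes $f\hat\sigma^2$ to $n\operatorname{pen}$, where
$$f=C\Big(\mathbb E\big[(W_1-\hat W)^2\hat W^{-2}\mid\hat W>0\big]+\mathbb E\big[(W_1-\hat W)^2\hat W^{-1};\hat W>0\big]\Big).$$
Here $C$ is the constant tabulated in [1], and the index $1$ belongs to the cell. It suffices to show that $f=2+O(1/N)$ and $f\ge5/4$.

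Put $p_+=\mathbb P(\hat W>0)$ and $e_+=\mathbb E[1/\hat W\mid\hat W>0]$. Jensen's inequality gives $e_+\ge p_+$.

- For Efr and Poi, $C=1$ and $\operatorname{var}(W_1\mid\hat W)=(1-1/N)\hat W$. Thus $f=(1-1/N)(e_++p_+)\ge\frac43(1-e^{-3})>\frac54$.
- For weights with values in $\{0,a\}$, $C=1/(a-1)$ and $\operatorname{var}(W_1\mid\hat W)=\hat W(a-\hat W)$. Thus $f=2+\frac a{a-1}(e_++p_+-2)$.
- For Rad and Rho, $a\ge2$ and $p_+\ge7/8$, so $f\ge3/2$. For Loo, direct computation gives $f=2+\frac{n-N}{n(N-1)}$.

It remains to estimate $e_+$ and $p_+$ for the four schemes other than Loo. For these, $\mathbb E\hat W=1$, $\operatorname{var}\hat W\le L/N$, and $\hat W\ge1/N$ when it is positive. Chernoff's bound, which also holds for the hypergeometric law, gives $\mathbb P(\hat W<1-\eta)\le e^{-\eta^2N/L}$. The identity $1/t=1-(t-1)+(t-1)^2/t$ then yields, for $\eta\in(0,1)$,
$$p_+e_+\le1+\frac{\operatorname{var}\hat W}{1-\eta}+Ne^{-\eta^2N/L}.\tag{9}$$
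Taking $\eta=1/2$ shows that both $e_+$ and $p_+$ are $1+O(1/N)$. ∎

### 6.3. Proof of Proposition 2

Throughout this subsection $\rho x\le1$. By (I1), w.h.p. $\frac12I\preceq\hat\Sigma\preceq8I$, and then $\hat h\le2\rho$. Note that $v=\operatorname{tr}(\hat\Sigma^{-1}\hat\Gamma)$.

**Lemma 5.** *W.h.p., $\operatorname{tr}(\hat\Sigma^{-2}\hat\Gamma)=v+O(\rho v+B\sqrt v+B^2)$.*

*Proof.* For $t\ge1/2$, we have $|t^{-2}-t^{-1}+(t-1)|\le6(t-1)^2$. Hence
$$|\operatorname{tr}(\hat\Sigma^{-2}\hat\Gamma)-v|\le|\operatorname{tr}(\Delta\hat\Gamma)|+6\operatorname{tr}(\Delta^2\hat\Gamma).\tag{10}$$
Put $v_0=\mathbb E\operatorname{tr}\hat\Gamma+B^2$. The summands of $\operatorname{tr}\hat\Gamma$ lie in $[0,4B^2\rho]$. By Bernstein's inequality, w.h.p.
$$\operatorname{tr}\hat\Gamma\le Lv_0,\qquad v_0\le2\operatorname{tr}\hat\Gamma+LB^2\le16v+LB^2 .\tag{11}$$

Let $Z$ be the matrix with columns $z_j=n^{-1/2}\sigma_j\varphi_j$, so that $\hat\Gamma=ZZ^\top$. Let $E_i=(\varphi_i\varphi_i^\top-I)/n$, so that $\|E_i\|\le\rho$. Then
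$$\operatorname{tr}(\Delta\hat\Gamma)=\sum_{i,j}z_j^\top E_iz_j,\qquad \operatorname{tr}(\Delta^2\hat\Gamma)^{1/2}=\Big\|\sum_{i,j}E_iz_je_j^\top\Big\|_F .$$
The terms with $i=j$ contribute at most $\rho\operatorname{tr}\hat\Gamma$ and $\rho(\operatorname{tr}\hat\Gamma)^{1/2}$, respectively.

To prepare for (I3), replace $Z$ by a matrix $Z'$ built from an independent design, and put $\hat\Gamma'=Z'Z'^\top$. W.h.p., $\operatorname{tr}\hat\Gamma'\le Lv_0$ and $\|\hat\Gamma'\|\le32B^2$. The diagonal terms obey the same bounds as before. Condition on such a $Z'$.

The quantity $\operatorname{tr}(\Delta\hat\Gamma')$ is the centered sum of the variables $\varphi_i^\top\hat\Gamma'\varphi_i/n$. These lie in $[0,LB^2\rho]$ and have total mean at most $Lv_0$. By Bernstein's inequality, w.h.p.
$$|\operatorname{tr}(\Delta\hat\Gamma')|\le L\big(B\sqrt{\rho v_0x}+B^2\rho x\big)\le LB\sqrt{v_0}.$$

Next apply (I2) to $\zeta_i=E_iZ'$, in the Frobenius norm. We have $\|\zeta_i\|_F\le LB\rho$, and
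$$\sum_i\mathbb E\|\zeta_i\|_F^2\le n^{-1}\mathbb E\big[|\varphi|^2\varphi^\top\hat\Gamma'\varphi\big]\le L\rho v_0.$$
For $\|N\|_F=1$,
$$\sum_i\mathbb E\langle N,\zeta_i\rangle^2\le n^{-1}\mathbb E\big[|N^\top\varphi|^2|Z'^\top\varphi|^2\big]\le LB^2\rho .$$
Hence $\|\Delta Z'\|_F\le L(\sqrt{\rho v_0}+B)$ w.h.p.

These thresholds are deterministic. Remove the diagonal terms, apply (I3), and restore the original diagonal terms. This bounds the right side of (10) by $L(\rho v_0+B\sqrt{v_0})$ w.h.p. The lemma now follows from (11). ∎

We return to Proposition 2. Bernstein's inequality gives, w.h.p.,
$$|b|^2=d+O(B\sqrt{dx}+B^2x).\tag{12}$$
The vectors $\zeta_i=n^{-1/2}b_i\varphi_i$ are centered, because $s-s_m\perp S_m$. They satisfy (I2) with $a=B\sqrt\rho$ and $\omega=B^2$, and $\sum_i\mathbb E|\zeta_i|^2\le\rho d$. Hence, w.h.p.,
$$\Big|\sum_i\zeta_i\Big|^2\le L(\rho d+B^2x).\tag{13}$$
Put $G=\hat\Sigma^{-1/2}U^\top$, so that $\|G\|\le\sqrt2$. Since $U^\top b=\hat\Sigma^{-1/2}\sum_i\zeta_i$, both $|Hb|^2$ and $|Gb|^2$ obey the bound (13). Also $|\Lambda Qb|^2\le2\rho|b|^2$.

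The three quantities of interest are
$$n\ell_m=d+|G(b+\varepsilon)|^2,\qquad T=|\Lambda Q(b+\varepsilon)|^2,$$
$$nP_n(\gamma(\hat s)-\gamma(s))=|b|^2+2\langle b,\varepsilon\rangle-|H(b+\varepsilon)|^2 .$$
We have $q(H)=v$ and $q(G)=\operatorname{tr}(\hat\Sigma^{-2}\hat\Gamma)$. From $Q_{ij}^2=\mathbf 1_{i=j}(1-2h_j)+H_{ij}^2$ and $\sum_iH_{ij}^2=h_j$, we get
$$(1-2\hat h)v\le q(\Lambda Q)\le(1+\hat h)v.\tag{14}$$
Apply Lemma 4 with $u=b$ and $M=G,\ H,\ \Lambda Q$. Together with Lemma 5 and (12)–(14), this proves the three estimates. ∎

### 6.4. Proof of Theorem 1

Work on the event where Proposition 2 holds for every model. If $L_0$ is large enough, Proposition 1 shows that every model is retained, and that
$$n\operatorname{pen}(m)=2T_m\big(1+O(\kappa_W\rho_m)\big).$$
The first estimate of Proposition 2 gives
$$R\le2n\ell_m+LB^2x.\tag{15}$$
Combining the three estimates, we obtain
$$|\operatorname{crit}(m)-\ell_m|\le L\left(\kappa_W\rho_m\ell_m+B\sqrt{\frac{\ell_mx}n}+\frac{B^2x}n\right).\tag{16}$$

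Let $m^\star$ attain $\ell^\star$. Apply (16) to both sides of $\operatorname{crit}(\hat m)\le\operatorname{crit}(m^\star)$. Taking $L_0$ large and using $2ab\le a^2+b^2$, we first get
$$\ell_{\hat m}\le L(\ell^\star+B^2x/n).\tag{17}$$
Substituting (17) in the error term for $\hat m$ gives (3). Note that only $\rho_{\hat m}$ and $\rho_{m^\star}$ enter the resulting bound. ∎

### 6.5. Proof of Theorem 2

The constant $K$ may change from line to line. By enlarging it, we may assume that $n$ is large. Models with $D_m>n$ are never retained and have infinite loss, so we ignore them.

Put $x=(\alpha_{\mathcal M}+2)\ln n$ and $y=x+\ln n$. Call $m$ *small* if $8\rho_my\le1$, and *large* otherwise. All the events used below hold simultaneously with probability at least $1-Kn^{-2}$. Small models are retained and satisfy (15) and (16).

Let $m$ be large, with $\hat s_m$ unique. By (An) and (Ar),
$$v\ge\sigma_{\min}^2D_m\ge\frac{\sigma_{\min}^2n}{8c_ry},$$
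which is much larger than $B^2x$.

*Large models have large loss.* By (I1), $\|\hat\Sigma\|\le64\rho_my\le64c_rD_my/n$. Lemma 4 then gives
$$n\ell_m\ge\frac{|H(b+\varepsilon)|^2}{\|\hat\Sigma\|}\ge\frac{v/2-LB^2x}{\|\hat\Sigma\|}\ge\frac n{K\ln n}.$$

*Large models have large criterion.* Suppose that $m$ is retained. Then $n\operatorname{pen}(m)\ge|M(b+\varepsilon)|^2$ for a matrix $M$ depending only on the design, with $\|M\|\le1$ and $q(M)\ge\frac54v$. Indeed:

- for Procedure 1, take $M=\sqrt{3/2}\,\Lambda Q$, and use step 2 and (14);
- for Procedure H, take $M=\sqrt{5/4}\,\operatorname{diag}\big(\sqrt{h_i/(1-h_i)}\big)Q$, for which $q(M)=\frac54v$, and use Proposition 1.

By Lemma 4,
$$\begin{aligned}n\operatorname{crit}(m)&\ge|Qb|^2+2\langle Qb,\varepsilon\rangle-|H\varepsilon|^2+|M(b+\varepsilon)|^2\\&\ge-\tfrac{17}{16}v+\tfrac{19}{20}\cdot\tfrac54v-LB^2x\;\ge\;\frac n{K\ln n}.\end{aligned}$$

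*Conclusion.* Suppose that $\ell^\star\ln n$ is below a small enough constant. Then $m^\star$ is small, and (16) gives $\operatorname{crit}(m^\star)\le2\ell^\star+Kx/n$. Hence $\hat m$ is small too.

For a small model, (15) gives
$$\sigma_{\min}^2D_m\le2n\ell_m+LB^2x,\tag{18}$$
so that $\rho_m\le K(\ell_m+x/n)$. By (17), both $\rho_{\hat m}$ and $\rho_{m^\star}$ are at most $K(\ell^\star+x/n)$. The argument of Section 6.4 now yields (5).

Under the additional assumptions, $m_0$ is small and has $v\le4B^2D_{m_0}$. Proposition 2 gives $\ell^\star\le\ell_{m_0}\le Kn^{-(\beta_2\wedge1)/2}$, so (5) applies. We also have $\ell^\star\ge n^{-\beta_1/(1+\beta_1)}/K$. This follows from the lower bound on the bias if $D_{m^\star}\le n^{1/(1+\beta_1)}$, and from (18) otherwise. Dividing (5) by $\ell^\star$ gives (6). ∎

### 6.6. Proof of Theorem 3

We may assume $ne^{-x}\le1$. The RP criterion equals
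$$\operatorname{LOO}(m)-\frac1n\sum_iP_n\big(\hat s_m^{(-i)}-\hat s_m\big)^2.$$
Removing one of $N$ points changes a cell mean by at most $2A/N$. The two criteria therefore differ by at most $4A^2/n$, and it suffices to study $\operatorname{LOO}$.

Fix a model, and replace the sample size by a Poisson variable with mean $n$. The cells become independent. Consider a cell $I$ with $\nu=n\mathbb P(X\in I)>0$, which contains $N\sim\mathrm{Poisson}(\nu)$ points. Let $\beta$ and $\tau^2$ be the conditional mean and variance of $Y$ on $I$, and let $\hat\beta$ be the value of the regressogram on $I$. Put $y_i=Y_i-\beta$ and $S=\sum_{X_i\in I}y_i$, and define
$$F=\sum_{X_i\in I}\big[(Y_i-\hat\beta^{(-i)})^2-y_i^2\big],\qquad Z=\nu(\hat\beta-\beta)^2 .$$
The identity $k\,\mathbb P(N=k)=\nu\,\mathbb P(N=k-1)$ gives $\mathbb EF=\mathbb EZ=:r_I$. It also gives
$$r_I=\nu e^{-\nu}\beta^2+\nu\tau^2\,\mathbb E[N^{-1};N\ge1]\ge\beta^2\,\mathbb P(N=1)+\tau^2\,\mathbb P(N\ge2).$$

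For $N=0$ we have $F=0$, and for $N=1$ we have $F=\beta(2y_1+\beta)$. For $N\ge2$,
$$F=\frac{(2N-1)\sum y_i^2-NS^2}{(N-1)^2},\qquad\text{so}\qquad|F|\le\frac{6\sum y_i^2+4S^2}N .$$
Since $|y_i|\le2A$, we get $\mathbb E[F^2\mid N]\le LA^2\tau^2$ for $N\ge2$. Hence $\mathbb EF^2\le LA^2r_I$.

Let $\Omega_I=\{|F|\vee Z>32A^2x\}$. Given $N\ge1$, Hoeffding's inequality gives $S^2\le2A^2Nx$ outside an event of probability $2e^{-x}$. This controls $F$. For $Z$, there are two cases:

- If $\nu\le8x$, then $Z\le4A^2\nu\le32A^2x$.
- If $\nu>8x$, then $N\ge\nu/2$ outside an event of probability $e^{-x}$, and in that case $Z\le2S^2/N$.

Thus $\mathbb P(\Omega_I)\le3(1\wedge\nu)e^{-x}$, and $\sum_I\mathbb P(\Omega_I)\le3ne^{-x}\le3$.

Put $r=\sum_Ir_I$. Setting $F$ and $Z$ to zero on $\Omega_I$ changes the mean of $\sum_IF$ by at most $LA\sqrt r$, by Cauchy–Schwarz. It changes the mean of $\sum_IZ$ by at most $12A^2$. The truncated variables are bounded by $32A^2x$ and have total variance at most $LA^2xr$. Bernstein's inequality gives
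$$\Big|\sum_IF-r\Big|+\Big|\sum_IZ-r\Big|\le L(Ax\sqrt r+A^2x^2)$$
outside an event of probability $Lne^{-x}$. The Poisson sample size equals $n$ with probability at least $1/(3\sqrt n)$. So the same bound holds for the original sample, outside an event of probability $Ln^{3/2}e^{-x}$.

For the original sample,
$$n\ell_m=d+\sum_IZ,\qquad n\big(\operatorname{LOO}(m)-P_n\gamma(s)\big)=nP_n\big(\gamma(s_m)-\gamma(s)\big)+\sum_IF.$$
By Bernstein's inequality, $nP_n(\gamma(s_m)-\gamma(s))=d+O(A\sqrt{dx}+A^2x)$ w.h.p. Hence $d+r\le2n\ell_m+LA^2x^2$, and (16) holds without its first term, with $A$ and $x^2$ in place of $B$ and $x$. We conclude as in Section 6.4. ∎

### 6.7. Proof of Theorem 4

**(i)** Let $X\in\{-1,1,2\}$ and $Y=X\mathbf 1_{|X|=1}$. Under $P_0$, $X$ is uniform on $\{\pm1\}$. Under $P_1$, it equals $2$ with probability $p=1/\Psi$, and is otherwise uniform on $\{\pm1\}$.

Let $S_2$ be the constants. Let $S_1$ be spanned by $f$, where $f(\pm1)=\pm1$ and $f(2)=z$. Choose $z\ge\Psi$ with $pz^2\ge2K+1$. Under $P_1$,
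$$\Psi_1=\frac{z^2}{1-p+pz^2}\le\Psi,\qquad s_1=\frac{(1-p)f}{1-p+pz^2}.$$
Hence $\|s-s_1\|_\infty\le1$. The remaining hypotheses are immediate.

Under $P_0$, we have $\ell_1=0$ and $\ell_2\ge1$. Under $P_1$, no $X_i$ equals $2$ with probability $(1-p)^n\ge e^{-2n/\Psi}$. On this event the sample has law $P_0^{\otimes n}$, with $\ell_1=pz^2$ and $\ell_2\le2$. Any rule chooses one of the two models with probability at least $1/2$ under $P_0^{\otimes n}$, and each choice gives the claim.

**(ii)** Let $X\in\{0,1,2\}$ and $Y=\mathbf 1_{X=0}$. For $j=1,2$, let $S_j$ be spanned by $f_j=\mathbf 1_{\{0\}}+B\mathbf 1_{\{j\}}$. Put $p=x/(16\delta^2n)$. The masses $(p_1,p_2)$ of the points $1$ and $2$ are $(p,(1+4\delta)p)$ under one distribution, and are swapped under the other.

The assumption on $n$ makes $pB^2/\delta$ smaller than any prescribed absolute constant. In particular $\Psi_j\le2B^2$. Also $s_j=c_jf_j$ with $c_j\in[0,1]$, so (AB) holds.

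The Kullback–Leibler divergence between the laws of the two samples is $4\delta np\ln(1+4\delta)\le x$. By [21, Theorem 2.2], the larger of the two error probabilities of any test is then at least $e^{-x}/4$. So, under one of the distributions, the rule selects the index with the larger $p_j$ with at least this probability.

Let $N_j$ be the number of observations equal to $j$. Then $\hat s_j=\hat c_jf_j$, with
$$\hat c_j=\frac{N_0}{N_0+B^2N_j},\qquad \ell_j=p_0(1-\hat c_j)^2+p_jB^2\hat c_j^2 .$$
By Chernoff's bound, $N_1+N_2\le100np$ outside an event of probability $2^{-100np}\le e^{-x}/8$. In that case $1-\hat c_j\le200pB^2$. The better model then has loss at most $(1+\delta/4)pB^2$, and the worse one has loss at least $(1+7\delta/2)pB^2$. If the worse one is selected,
$$\ell_{\hat m}-(1+\delta)\ell^\star\ge2\delta pB^2=\frac{B^2x}{8\delta n}.$$

**(iii)** Let $X$ be uniform on $[0,1)$. Let $Y=a\operatorname{sign}(X-\frac12)+\varepsilon$, where $\varepsilon$ is an independent random sign and $a^2=\rho(1-\rho/2)$. Note that $\sqrt D=o(\rho D)$.

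For the constant model, Proposition 1 gives $n\operatorname{pen}=O(1)$. So both $n\ell_1$ and $n\operatorname{crit}(1)$ equal $D(1-\rho/2)+O_{\mathbb P}(\sqrt D)$.

The second model contains $s$. Its cell counts satisfy $\max_\lambda|\rho N_\lambda-1|\to0$ in probability, so it is retained with probability tending to one. Lemma 4 and the arithmetic–harmonic mean inequality give
$$n\ell_2=\sum_\lambda\frac1{\rho N_\lambda}+O_{\mathbb P}(\sqrt D)\ge D+O_{\mathbb P}(\sqrt D).$$
Lemma 4 also shows that $|H\varepsilon|^2$ and the sum $\sum_\lambda\hat\sigma_\lambda^2$ of the cell variances both equal $D+O_{\mathbb P}(\sqrt D)$.

For bootstrap weights, $\operatorname{var}\hat W\le1/N$. Thus (9), with $\eta=N^{-1/4}$, gives $f\le2-(1+o(1))/N$ as $N\to\infty$. By (7), the penalty (1) is at most $n/(n-1)$ times that of Procedure H. For both procedures, therefore,
$$n\operatorname{crit}(2)\le D\big(1-\rho+o_{\mathbb P}(\rho)\big).$$
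Model 2 is selected with probability tending to one, while $\ell_2/\ell_1\ge1+\rho/2+o_{\mathbb P}(\rho)$. ∎

### 6.8. Proof of Proposition 3

Constants may now depend on $V$. Let $U_j$ be $U$ with the rows outside $J_j$ set to zero. Applying (I1) to each block gives, w.h.p., $\|U_j^\top U_j-I/V\|\le L_V\eta$ for all $j$.

Formula (7) does not use exchangeability. When block $j$ is left out, $\xi=-\frac V{V-1}U_j^\top\hat r$ and $\|\Delta_w\|\le L_V\eta$. Hence
$$n\operatorname{pen}=(2+O(\eta))\frac V{V-1}|M(b+\varepsilon)|^2,$$
where $M$ stacks the matrices $U_j^\top Q$. We have $\|M\|\le1$, and
$$q(M)=\sum_k\sigma_k^2\sum_j\big|(\mathbf 1_{k\in J_j}I-U_j^\top U_j)u_k\big|^2=\Big(1-\frac1V+O(\eta)\Big)v .$$
Moreover, $|U_j^\top Qb|\le|U_j^\top b|+|Hb|$. The bound (13), applied to each block, gives $|Mb|^2\le L_V(\rho_md+B^2x)$ w.h.p. Lemma 4 then yields
$$n\operatorname{pen}=2v+O(\eta R+B\sqrt{Rx}+B^2x).$$
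We conclude from Proposition 2 as in Section 6.4. ∎
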